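\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
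\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
Reede and Zhang found four classes of fine moduli spaces $M$ of sheaves on a variety $X$ for which the universal family makes $X$ a connected component of a moduli space of stable sheaves on $M$. We give a short proof of their theorem without derived categories. For Hilbert schemes of points and generalized Kummer varieties the tangent spaces are bounded by Hartogs' theorem, and for torsion sheaves on K3 surfaces by means of Cramer's rule.
\end{abstract}

\title[Smooth components of moduli spaces]{A direct approach to some smooth components of moduli spaces of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection*{Background}

A universal family on a product $X\times M$ can be restricted to the fibers of either projection. Suppose that $X$ is a curve of genus at least $2$ and that $M$ parametrizes stable bundles with fixed determinant and with coprime rank and degree. The work of Narasimhan and Ramanan \cite{NR75} and of Lange and Newstead \cite{LN05} shows that the restrictions to the slices $\{p\}\times M$ fill out a connected component, isomorphic to $X$, of a moduli space of stable bundles on $M$. Mukai \cite{Muk99} observed the same symmetry for certain pairs of K3 surfaces. This led Reede and Zhang \cite{RZ21} to the following problem.

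\begin{question}\label{ques}
Let $\cE$ be the universal family of a projective fine moduli space $M$ of stable sheaves on a smooth projective variety $X$.
\begin{itemize}
\item Is $\cE$ flat over $X$, with stable fibers $\cE_p=\cE|_{\{p\}\times M}$?
\item Is $p\mapsto[\cE_p]$ then an isomorphism from $X$ onto a connected component of a moduli space of stable sheaves on $M$?
\end{itemize}
\end{question}

\subsection*{Main result}

We give a new proof of the main theorem of \cite{RZ21}.

\begin{theorem}[Theorems \ref{thm:hilb}, \ref{thm:kum}, \ref{thm:pure}]\label{thm:main}
Both parts of Question \ref{ques} have an affirmative answer, for every polarization of $M$, when
\begin{itemize}
\item $X$ has dimension $d\geq2$ and $M=\Hilb^2(X)$;
\item $X$ is a K3 surface and $M=\Hilb^n(X)$ with $n\geq1$;
\item $X$ is an abelian surface and $M=\Kum_n(X)$ with $n\geq 2$;
\item $X$ is a K3 surface whose Picard group is generated by an ample class $H$, and $M$ is the moduli space of stable sheaves with Mukai vector $(0,H,\chi)$, where $\gcd(H^2,\chi)=1$.
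\end{itemize}
As in \cite{RZ21}, the moduli space of sheaves on $M$ is taken with trivial determinant in the first case, and with no condition on the determinant in the others.
\end{theorem}

The essential point is to bound the space of first order deformations of $\cE_p$. In \cite{RZ21} the first case is settled by a computation on the blow-up of $X\times X$. The others are deduced from three separate theorems, due to Addington \cite{Add16}, Meachan \cite{Mea15} and Addington, Donovan and Meachan \cite{ADM16}, which say that $\cE$ is the kernel of a $\PP$-functor. The last of these rests on Arinkin's autoduality of compactified Jacobians \cite{Ari13}. Reede \cite{Ree21} later treated Hilbert schemes of surfaces with $p_g=q=0$, again with derived categories.

We use none of these results. In the first three cases $\cE_p$ is the ideal of the locus of subschemes containing $p$. Where the subschemes are reduced, ordering their points makes the normal bundle of this locus trivial with fiber $T_pX$, and its sections are constant by Hartogs' theorem. This suffices except at the $3$-torsion points for $\Kum_2$, where Hartogs' theorem is needed a second time. The argument also covers $\Hilb^n$ of an arbitrary surface. In the fourth case $\cE_p$ is the cokernel of a square matrix, and the adjugate matrix controls its deformations. There we use one general theorem on Lagrangian fibrations \cite{Mat05}, only to see that $H^1$ of a certain line bundle vanishes.

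Some ingredients are borrowed. Passing to ordered configurations and extending across the diagonals is the device used by Stapleton \cite{Sta16} for the stability of tautological bundles. The dimension count that gives flatness is that of \cite[Lemma 3.1]{RZ21}, where it is credited to Krug; a more general flatness theorem is in \cite{KR18}. Our use of the adjugate comes from matrix factorizations \cite{Eis80}, and the Abel map of \S\ref{sec:pure} also plays a role in \cite{ADM16}.

The first two cases are proved together in \S\ref{sec:hilb}, the third in \S\ref{sec:kum} and the fourth in \S\ref{sec:pure}. We work over $\CC$, and points are closed unless called generic. For the basic theory of moduli spaces of sheaves and their tangent spaces we refer to \cite[Chapter 4]{HL10}.

\section{Hilbert schemes of points}\label{sec:hilb}

We begin with two standard facts (compare \cite[Lemma 1.6]{RZ21} and \cite[Lemma B.5.6]{KPS18}), whose proofs we include.

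\begin{lemma}\label{lem:component}
Let $f\colon X\to\cM$ be a morphism from a smooth projective variety of dimension $d$ to a quasi-projective scheme. If $f$ is injective on points and $\dim T_{f(p)}\cM\leq d$ for all $p\in X$, then $f$ is an isomorphism onto a connected component.
\end{lemma}

\begin{proof}
The image $Y$ is a closed subvariety of dimension $d$. For $y\in Y$ the ring $\cO_{\cM,y}$ has dimension at least $d$ and embedding dimension at most $d$. So it is regular of dimension $d$ and equals its quotient $\cO_{Y,y}$. Thus $Y$ is smooth and open in $\cM$. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:ideal}
Let $I$ be the ideal of a subscheme $Y$ of codimension at least $2$ in a smooth projective variety $M$. Then the isomorphism class of $I$ determines $Y$. The tangent space at $[I]$ to the moduli space of stable sheaves with trivial determinant has dimension at most $h^0(Y,\cN_{Y/M})$. If $H^1(M,\cO_M)=0$, the same bound holds without fixing the determinant.
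\end{lemma}

\begin{proof}
By Hartogs' theorem $\Hom(I,\cO_M)$ is spanned by the inclusion, which gives the first claim. Let $\widetilde I$ be a deformation of $I$ over $\CC[\varepsilon]$, $\varepsilon^2=0$, with trivial determinant; this condition is automatic if $H^1(M,\cO_M)=0$. Away from $Y$ the sheaf $\widetilde I$ is a line bundle, hence trivial. By Hartogs' theorem a trivialization extends to a map $\widetilde I\to\cO_M[\varepsilon]$. Modulo $\varepsilon$ this is a nonzero multiple of the inclusion, so it is injective with flat cokernel \cite[Theorem 22.5]{Mat86}. Hence $\widetilde I$ comes from an embedded deformation of $Y$, that is, from a section of $\cN_{Y/M}$.
\end{proof}

Now let $X$ be a smooth projective variety of dimension $d\geq2$ and let $M=\Hilb^n(X)$, where $n=2$ or $d=2$. Then $M$ is a smooth projective variety of dimension $nd$. Let $\cZ\subset X\times M$ be the universal subscheme. For $p\in X$ we write $Z_p\subset M$ for the scheme-theoretic fiber of $\cZ$ over $p$ and $\cN_p$ for its normal sheaf. We denote by $U_p\subset Z_p$ the open subscheme parametrizing reduced subschemes of $X$.

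\begin{lemma}\label{lem:open}
The scheme $U_p$ is smooth of codimension $d$ in $M$, it is not contained in $Z_q$ for any $q\neq p$, and $h^0(U_p,\cN_p)\leq d$.
\end{lemma}

\begin{proof}
Let $V\subset X^n$ be the set of tuples $(x_1,\dots,x_n)$ of distinct points. The natural map $V\to M$ is \'etale, and the preimage of $Z_p$ is the disjoint union of the subschemes $\{x_i=p\}$. Hence $V_p=V\cap\{x_1=p\}$ is \'etale and surjective over $U_p$, and $\cN_p$ pulls back to
$$\cN_{V_p/V}=T_pX\otimes\cO_{V_p}.$$
The complement of $V_p$ in the smooth projective variety $\{p\}\times X^{n-1}$ has codimension at least $2$, so $H^0(V_p,\cO)=\CC$. Therefore $H^0(U_p,\cN_p)$ embeds into $T_pX$. Finally, no coordinate of a general point of $V_p$ equals $q$.
\end{proof}

\begin{lemma}\label{lem:boundary}
We have $\dim(Z_p\setminus U_p)<\dim M-d$.
\end{lemma}

\begin{proof}
For $n=2$ this set is $\PP(T_pX)$, of dimension $d-1$. Let $d=2$. The subschemes of length $m$ supported at a given point of a smooth surface form a family of dimension $m-1$ by \cite[Corollary 1]{Iar72}. So the points of $Z_p$ whose support has $k$ elements form a set of dimension $2(k-1)+(n-k)$. This is less than $2n-2$ if $k<n$.
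\end{proof}

\begin{theorem}\label{thm:hilb}
Let $M=\Hilb^n(X)$ with $n=2$ or $d=2$. The ideal $\cI_\cZ$ is flat over $X$ and identifies $X$ with a connected component of a moduli space of stable sheaves on $M$ with trivial determinant. If $X$ is a K3 surface, the condition on the determinant can be dropped.
\end{theorem}

\begin{proof}
Being finite and flat over $M$, the scheme $\cZ$ is Cohen--Macaulay of pure dimension $\dim M$. Its fibers over $X$ have dimension $\dim M-d$ by Lemmas \ref{lem:open} and \ref{lem:boundary}. So $\cZ$ is flat over $X$ by \cite[Theorem 23.1]{Mat86}, and each $Z_p$ is Cohen--Macaulay of pure codimension $d$. It follows that $\cI_\cZ$ is flat over $X$ with fibers $\cI_{Z_p}$. These are torsion free of rank $1$, hence stable. They are pairwise non-isomorphic by Lemmas \ref{lem:ideal} and \ref{lem:open}.

By Lemma \ref{lem:boundary}, $U_p$ is dense in $Z_p$. Since $Z_p$ has no embedded points, the restriction map
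\begin{equation}\label{eqn:res}
\Hom(\cI_{Z_p},\cO_{Z_p})=H^0(Z_p,\cN_p)\lra H^0(U_p,\cN_p)
\end{equation}
is injective. Thus $h^0(Z_p,\cN_p)\leq d$, and Lemmas \ref{lem:ideal} and \ref{lem:component} apply. For a K3 surface we have $H^1(M,\cO_M)=0$ by \cite{Bea83}, which gives the last statement.
\end{proof}

\section{Generalized Kummer varieties}\label{sec:kum}

Let $A$ be an abelian surface and $n\geq2$. The variety $M=\Kum_n(A)\subset\Hilb^{n+1}(A)$ consists of the subschemes whose points add up to $0$. It is a simply connected projective holomorphic symplectic manifold of dimension $2n$ by \cite{Bea83}. We define $\cZ$, $Z_p$, $\cN_p$ and $U_p$ as before.

\begin{lemma}\label{lem:kum}
Lemma \ref{lem:open} holds for $M$, with $d=2$. So does Lemma \ref{lem:boundary}, unless $n=2$ and $3p=0$. In that case $Z_p\setminus U_p$ is the union of a set of dimension at most $1$ and the surface of subschemes supported at $p$.
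\end{lemma}

\begin{proof}
On $A^n$ put $x_0=-(x_1+\dots+x_n)$, and let $V$ be the open set where $x_0,\dots,x_n$ are distinct. It is \'etale over $M$. On $\{p\}\times A^{n-1}$, each of the maps $x_i-x_j$ for $i\neq j$ and $x_i$ for $i\neq1$ is a constant plus a nonzero integral combination of $x_2,\dots,x_n$, because $n\geq2$. Their fibers therefore have codimension $2$, and the proof of Lemma \ref{lem:open} applies word for word.

Consider the points of $Z_p$ whose support has $k$ elements. If $k\geq2$, the condition on the sum leaves $2(k-2)$ parameters for the support. So these points form a set of dimension at most $2(k-2)+(n+1-k)$, which is less than $2n-2$ for $k\leq n$. The case $k=1$ occurs only if $(n+1)p=0$. It gives a set of dimension $n$, and $n<2n-2$ unless $n=2$.
\end{proof}

In the exceptional case $Z_p$ has a second component, which turns out to contribute no sections.

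\begin{lemma}\label{lem:torsion}
Let $n=2$ and $3p=0$. A section $\nu$ of $\cN_p$ that vanishes on $U_p$ also vanishes on a dense open subset of the surface of subschemes supported at $p$.
\end{lemma}

\begin{proof}
Translation by $p$ preserves $M$, so we may take $p=0$. Choose linear analytic coordinates $x,y$ on $A$ near $0$, and put $\fm=(x,y)$. Let $P$ be the surface in question with the point $V(\fm^2)$ removed.

\textsc{Step 1.} We show that $\nu$ induces a section of $\cN_{P/M}$. For $\xi\in P$, after possibly exchanging $x$ and $y$, the monomials $1,x,x^2$ form a basis of $\cO_\xi$. Near such points $M$ has coordinates $a,b,c,e$, corresponding to the ideals
$$\big(x^3+3ax+b,\ \ y-cx-e(x^2+2a)\big).$$
Indeed, the first generator is the general monic cubic for which $x$ has trace zero, and then $x$ and $x^2+2a$ span the elements of trace zero. Setting $x=y=0$ gives the equations of $Z_0$, and we find
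$$Z_0=\{ae=b=0\},\qquad P=\{a=b=0\}.$$
In particular $P$ is smooth. It coincides with $Z_0$ near its points with $e\neq0$, and there $\nu$ is a section of $\cN_{P/M}$. The points with $b=e=0$ and $a\neq0$ lie in $U_0$, so the functions $\nu(ae)$ and $\nu(b)$ are divisible by $e$. Hence $\nu(a)=\nu(ae)/e$ and $\nu(b)$ extend across $e=0$, and our section extends holomorphically to all of $P$.

\textsc{Step 2.} We show that $\cN_{P/M}$ has no nonzero holomorphic section. Consider the map
$$\PP^2\setminus\{[0:0:1]\}\lra P,\qquad [u:v:w]\longmapsto \fm^3+(vx-uy+Q),$$
where $Q(x,y)$ is any quadratic form with $Q(u,v)=w^3$. The ideal contains $(vx-uy)\fm$, so it does not depend on $Q$. In the above chart the map reads $(c,e)=(v/u,w^3/u^3)$, and similarly in the other chart, so it is holomorphic and surjective. By Hartogs' theorem the source has no nonzero holomorphic forms of positive degree, so neither has $P$. The vanishing of $2$-forms shows that $P$ is Lagrangian, whence $\cN_{P/M}\cong\Omega^1_P$. The vanishing of $1$-forms finishes the proof.
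\end{proof}

\begin{theorem}\label{thm:kum}
For $n\geq2$ the ideal $\cI_\cZ$ is flat over $A$ and identifies $A$ with a connected component of a moduli space of stable sheaves on $\Kum_n(A)$.
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:hilb}. By Lemma \ref{lem:kum} every $Z_p$ has dimension $2n-2$, so the first paragraph of that proof applies. By Lemmas \ref{lem:kum} and \ref{lem:torsion}, an element of the kernel of \eqref{eqn:res} vanishes at all generic points of $Z_p$, and so it is zero. Hence $h^0(Z_p,\cN_p)\leq2$. As $H^1(M,\cO_M)=0$, Lemmas \ref{lem:ideal} and \ref{lem:component} give the result.
\end{proof}

\section{Moduli spaces of torsion sheaves on K3 surfaces}\label{sec:pure}

Let $S$ be a K3 surface with $\Pic(S)=\ZZ H$, where $H$ is ample and $H^2=2g-2$. Let $M$ be the moduli space of stable sheaves with Mukai vector $(0,H,\chi)$, where $\gcd(2g-2,\chi)=1$, and let $\cU$ be a universal family. Taking Fitting supports defines a morphism
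$$\eta\colon M\lra|H|\cong\PP^g,$$
and we put $L=\eta^*\cO(1)$. All curves in $|H|$ are integral of arithmetic genus $g\geq2$. We use the following known facts.
\begin{enumerate}[i)]
\item The system $|H|$ is base point free, and very ample if $g\geq3$; see \cite{SD74}.
\item The space $M$ is a projective irreducible holomorphic symplectic manifold of dimension $2g$, so $h^2(M,\cO_M)=1$, and $\eta$ is a Lagrangian fibration; see \cite{Muk84,Yos01}.
\item The fiber $\eta^{-1}(C)$ is the compactified Jacobian of torsion free sheaves of rank $1$ and Euler characteristic $\chi$ on $C$. It is integral of dimension $g$; see \cite[Theorem (9)]{AIK77}.
\item For any Lagrangian fibration $\eta\colon M\to B$ between smooth projective varieties, $R^i\eta_*\cO_M\cong\Omega^i_B$; see \cite{Mat05}.
\end{enumerate}
By iii) and \cite[Theorem 23.1]{Mat86}, $\eta$ is flat with integral fibers. Hence the preimage of any nonempty linear subspace of $|H|$ is integral.

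Fix $s\in S$. The curves through $s$ form a hyperplane $\Pi=\{h=0\}$ in $|H|$. Those singular at $s$ form a possibly empty subspace $\Lambda\subset\Pi$, cut out by two linear equations. We have $\Lambda\neq\Pi$: for $g\geq3$ this follows from i), and for $g=2$ two distinct curves singular at $s$ would force $H^2\geq4$. We write
$$T=\eta^{-1}(\Pi),\qquad E=\cU_s=\cU|_{\{s\}\times M}.$$
The fiber of $E$ at a point $[G]\in M$ is the vector space $G\otimes\CC(s)$. For $[G]\in T$ it has dimension $1$ whenever $G$ is invertible at $s$ as a sheaf on its support.

\begin{lemma}\label{lem:family}
The sheaf $\cU$ is flat over $S$. Its fiber $E$ is a Cohen--Macaulay, torsion free $\cO_T$-module of rank $1$, hence stable, and has a resolution by vector bundles
\begin{equation}\label{eqn:matrix}
0\lra\cA\stackrel{\varphi}{\lra}\cB\lra E\lra0
\end{equation}
on $M$ such that $T$ is the zero scheme of $\det\varphi$. Moreover $\cU_{s'}\not\cong\cU_s$ for $s'\neq s$.
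\end{lemma}

\begin{proof}
A pure sheaf of dimension $1$ on $S$ has projective dimension $1$, and $\cU$ is flat over $M$. So $\cU$ is the cokernel of an injection of vector bundles of equal rank on $S\times M$. By the definition of $\eta$, its determinant cuts out the pullback of the universal curve. The determinant of its restriction $\varphi$ to $\{s\}\times M$ thus cuts out $T$, so $\varphi$ is injective. As this holds for all $s$, the sheaf $\cU$ is flat over $S$ by \cite[Theorem 22.5]{Mat86}. By \eqref{eqn:matrix}, $E$ is a Cohen--Macaulay $\cO_T$-module with support $T$. Since $T$ is integral, $E$ is torsion free, and its fibers at line bundles show that it has rank $1$.

Choose $C\in\Pi\setminus\Lambda$ and a line bundle $N$ on $C$ with $\chi(N)=\chi+1$. The ideal of the diagonal of $C\times C$, twisted by $N$, defines the Abel map
$$\alpha\colon C\lra M,\qquad x\longmapsto[\cI_{x/C}\otimes N].$$
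By universality and the symmetry of the diagonal, there is a line bundle $N'$ on $C$ with $\alpha^*\cU_{s'}\cong\cI_{s'/C}\otimes N'$ for all $s'\in C$, while $\alpha^*\cU_{s'}=0$ for $s'\notin C$. If $\cU_{s'}\cong\cU_s$, then $s'$ is therefore a smooth point of $C$ linearly equivalent to $s$. Since $C\not\cong\PP^1$, we get $s'=s$.
\end{proof}

\begin{lemma}\label{lem:end}
The following hold.
\begin{enumerate}[(a)]
\item If $E'$ is the restriction of $E$ to the preimage $T'$ of a nonempty linear subspace $\Pi'\subseteq\Pi$, then $\Hom(E',E'\otimes L)=H^0(\Pi',\cO(1))$.
\item We have $h^1(M,\sEnd(E)\otimes L)\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equations of $\Pi'$ in $\Pi$ form a regular sequence on the Cohen--Macaulay sheaf $E$. So $E'$ is again Cohen--Macaulay, and torsion free of rank $1$ on $T'$. A local section of the coherent algebra $\eta_*\sEnd(E')$ is thus a rational function on $T'$ that is integral over $\cO_{\Pi'}$. It is constant on the general fiber of $T'\to\Pi'$, which is integral, so it is a rational function on $\Pi'$. It is regular because $\Pi'$ is normal. Hence $\eta_*\sEnd(E')=\cO_{\Pi'}$, and (a) follows from the projection formula.

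(b) The closed subset of $T$ where $E$ is not invertible lies in $\eta^{-1}(\Lambda)$ and contains no line bundle. As $\eta^{-1}(\Lambda)$ is empty or irreducible and $\Lambda\neq\Pi$, this subset has codimension at least $2$ in $T$. Since $T$ is Cohen--Macaulay and $\sEnd(E)$ is torsion free, we get $\sEnd(E)=\cO_T$. The sequence $0\to\cO_M\to L\to L|_T\to0$ gives an exact sequence
$$H^1(M,L)\lra H^1(T,L|_T)\lra H^2(M,\cO_M)=\CC.$$
The first term vanishes by iv) and the Leray spectral sequence, since $H^1(\PP^g,\cO(1))$ and $H^0(\PP^g,\Omega^1(1))$ are zero.
\end{proof}

We come to the main estimate of this section.

\begin{lemma}\label{lem:ext}
We have $\dim\Ext^1_M(E,E)\leq2$.
\end{lemma}

\begin{proof}
For an extension $0\to E\to F\to E\to0$, multiplication by $h$ on $F$ induces a map $\delta(F)\colon E\to E\otimes L$. By Lemma \ref{lem:end}(a) this defines a linear map
$$\delta\colon\Ext^1_M(E,E)\lra H^0(\Pi,\cO(1)).$$
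Let $W$ be its image and $K$ its kernel. Thus $K$ consists of the extensions in which $F$ is an $\cO_T$-module.

Locally on $M$ we may trivialize $L$ and write $\varphi$ as a matrix with determinant $h$. Let $\varphi^\sharp$ be its adjugate, so that $\varphi\varphi^\sharp=\varphi^\sharp\varphi=h$. Lift $\cB\to E$ locally to $\beta\colon\cB\to F$. Then $\beta\varphi$ takes values in $E\subset F$, and $h\beta=(\beta\varphi)\varphi^\sharp$. So $\delta(F)$ is locally the composition
\begin{equation}\label{eqn:factor}
E\stackrel{\varphi^\sharp}{\lra}\cA|_T\stackrel{\beta\varphi}{\lra}E.
\end{equation}

\textsc{Step 1.} We claim that $1\leq\dim W\leq2$. Let $C\in\Lambda$. At a point of $M$ of the form $[\cI_{s/C}\otimes N]$ with $N$ invertible, the fiber of $E$ has dimension $2$. There $\varphi$ has corank $2$, so $\varphi^\sharp$ vanishes. By \eqref{eqn:factor}, every linear form in $W$ vanishes at $C$. Hence $W$ lies in the span of the two equations of $\Lambda$.

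Now take $C\in\Pi\setminus\Lambda$ and a tangent vector $\Spec\CC[\varepsilon]\to S$ at $s$ transverse to $C$. Along this vector the universal curve has equation $h+\varepsilon t$, where $t$ is a linear form with $t(C)\neq0$. The restriction of $\cU$ to $\Spec\CC[\varepsilon]\times M$ is an extension $F$ of $E$ by $E$ killed by $h+\varepsilon t$. So $\delta(F)=-t|_\Pi\neq0$.

\textsc{Step 2.} We claim that for $t\in W$ and $[F]\in K$ the product
$$t\cdot[F]\in\Ext^1_M(E,E\otimes L)$$
is locally split. This class is the pullback of $[F\otimes L]$ along $t\colon E\to E\otimes L$. By \eqref{eqn:factor} the map $t$ factors locally through a free $\cO_T$-module. As $F$ is an $\cO_T$-module, $t$ lifts locally to $F\otimes L$, which proves the claim. The locally split classes form the subspace $H^1(M,\sEnd(E)\otimes L)$, so we obtain a bilinear map
\begin{equation}\label{eqn:pairing}
W\times K\lra H^1(M,\sEnd(E)\otimes L).
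\end{equation}

\textsc{Step 3.} We claim that $t\cdot[F]\neq0$ if $t\neq0$ and $[F]\neq0$. Let $E'$ be the restriction of $E$ to the preimage of the hyperplane $\Pi'=\{t=0\}$ of $\Pi$. Applying $\Hom(E,-)$ to
$$0\lra E\stackrel{t}{\lra}E\otimes L\lra E'\otimes L\lra0$$
and using Lemma \ref{lem:end}(a), we get an exact sequence
$$H^0(\Pi,\cO(1))\lra H^0(\Pi',\cO(1))\lra\Ext^1_M(E,E)\stackrel{t}{\lra}\Ext^1_M(E,E\otimes L).$$
The first map is surjective, so the last is injective.

The target of \eqref{eqn:pairing} has dimension at most $1$ by Lemma \ref{lem:end}(b). If $K\neq0$, then Step 3 and $W\neq0$ force $\dim W=\dim K=1$. If $K=0$, we use $\dim W\leq2$. In both cases $\dim W+\dim K\leq2$.
\end{proof}

\begin{theorem}\label{thm:pure}
The sheaf $\cU$ is flat over $S$ and identifies $S$ with a connected component of a moduli space of stable sheaves on $M$.
\end{theorem}

\begin{proof}
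By Lemma \ref{lem:family}, $s\mapsto[\cU_s]$ is a morphism from $S$ to a moduli space $\cM$ of stable sheaves on $M$, and it is injective on points. The tangent space $T_{[\cU_s]}\cM=\Ext^1_M(\cU_s,\cU_s)$ has dimension at most $2$ by Lemma \ref{lem:ext}. The theorem follows from Lemma \ref{lem:component}.
\end{proof}

\end{document}
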